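\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\begin{document}
\title[Deformation equivalence of surfaces of general type]
{On persistent correspondences and deformation equivalence of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $X'$ be minimal surfaces of general type, given in $\BP^5$ by equations with integer coefficients. We show that deciding whether $X$ and $X'$ are deformation equivalent is $\PSPACE$-complete. We also find deformation equivalent surfaces with $K^2\le v$ which cannot be joined by fewer than $2^{v^{1/10}}$ deformations over a disc. Both lower bounds rest on a construction of surfaces whose canonical class retains a prescribed system of rational functions under all deformations, however large.
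\end{abstract}

\maketitle

\section{Introduction}

Our subject goes back to Kodaira and Spencer \cite{KS} and the classification of compact complex manifolds up to deformation. By theorems of Bombieri \cite{Bom} and Gieseker \cite{Gi}, minimal surfaces of general type with given $K^2$ fall into finitely many classes, namely the connected components of a quasi-projective moduli space. This leaves the problem of telling whether two given surfaces lie in the same component.

Much work has gone into the search for invariants which would do this; see \cite{C08} for a survey. Catanese \cite{C86} showed that the homeomorphism type is not enough, and Manetti \cite{Ma} showed the same for the diffeomorphism type. Braid monodromy \cite{KT} leads to an equivalence problem for factorizations, for which an algorithm is in turn wanted (see \cite{FT}). Here we determine how hard the problem itself is.

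We consider smooth connected surfaces in $\BP^5$, where every smooth projective surface can be embedded. A surface is \emph{given} by a list of forms with integer coefficients of which it is the zero set. The forms are written out densely, with coefficients in binary. Recall that $\PSPACE$ is the class of decision problems which can be solved with memory polynomial in the length of the input. We prove:

\begin{theorem}\label{mt}
The problem of deciding whether two given minimal surfaces of general type $X,X'\subset\BP^5$ are deformation equivalent is $\PSPACE$-complete. More precisely:

(1) It is solved by an algorithm which uses polynomial space.

(2) Every problem in $\PSPACE$ has a polynomial time many-one reduction to it. The reduction can be chosen so that $X$ and $X'$ always have ample canonical bundles, irregularity zero, equal Hodge numbers and isomorphic fundamental groups.
\end{theorem}

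The equivalence relation is understood in the analytic sense.

\begin{definition}
(1) Two compact complex manifolds are \emph{direct deformations} of each other if both are isomorphic to fibers of one proper holomorphic submersion onto the unit disc $\Delta$.

(2) \emph{Deformation equivalence} is the equivalence relation generated by direct deformation.
\end{definition}

Thus, unless $\mathrm{P}=\PSPACE$, no invariant which can be computed and compared in polynomial time separates the deformation classes. Unless $\mathrm{NP}=\PSPACE$, neither equivalence nor inequivalence always has a short, efficiently checkable certificate. The following geometric counterpart needs no such hypothesis.

\begin{theorem}\label{chain}
For every sufficiently large $v$ there are deformation equivalent surfaces $X,X'$ with ample canonical bundles and $K^2\le v$, such that every chain of direct deformations from $X$ to $X'$ has more than $2^{v^{1/10}}$ steps.
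\end{theorem}

Let us compare these statements with earlier work. Isomorphism of varieties of general type is known to be decidable (see \cite{Po}), and Catanese \cite{C92} bounded the number of components of the moduli space effectively. Scheiblechner \cite{Sch} proved that connectedness of a complex variety is $\PSPACE$-hard when the number of variables is unbounded. The result closest to ours in spirit is Vakil's theorem \cite{Va} that every singularity type defined over $\mathbb{Z}$ occurs on moduli spaces of surfaces of general type. That theorem is local. It does not exclude that two surfaces are joined by a path which leaves the family one has constructed, and to exclude such paths is our main task. We know of no earlier hardness result for the problem in Theorem \ref{mt}. Our surfaces have infinite fundamental groups, and we make no claim of hardness in the simply connected case.

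The lower bounds take two steps. The first, in Section \ref{pers}, attaches a surface to a system of four rational functions on $\BP^1$. The surface is a free quotient of a double cover of a product of curves $C\times B$. As in Catanese's work on surfaces isogenous to a product \cite{C00}, the fundamental group forces $C$ and $B$, with their group actions, to survive every deformation. The new point is to place the graphs of the four functions in the canonical class. Their classes then stay of type $(1,1)$, and a Torelli type argument shows that the functions themselves survive.

The second step, in Section \ref{proofsec}, writes a Boolean formula into the values of these functions. Expressing equations through marked points, with generic auxiliary points to prevent collisions, is the method of von Staudt, Mn\"ev \cite{Mn} and Vakil. The hard problem from which we start is due to Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}. The estimates of time and space, including Theorem \ref{mt}(1), are postponed to Section \ref{bounds}.

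All varieties are complex. We use freely that every deformation of a minimal surface of general type is again one, and in particular is projective (see \cite{BHPV}).

\section{Persistence of configurations}\label{pers}

This section contains the geometric core of the paper. The terms used in the next theorem are explained in Definitions \ref{conf} and \ref{carry}.

\begin{theorem}\label{key}
(1) Every configuration is carried by a surface with ample canonical bundle and irregularity zero.

(2) Two configurations carried by the same surface are isomorphic.

(3) Let $\mathcal X\to\Delta$ be a proper holomorphic submersion whose fiber $X_0$ carries a configuration $\kappa_0$. Then there are configurations $\kappa_t$ of the same type, varying holomorphically with $t\in\Delta$, such that $X_t$ carries $\kappa_t$.
\end{theorem}

\begin{definition}\label{conf}
A \emph{configuration} $\kappa$ consists of finite subsets $P_1\supset P_2\supset P_3\supset P_4$ of $\BP^1$ and rational functions $f_1,\dots,f_4:\BP^1\to\BP^1$ of degree at least $2$, subject to the following conditions.
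\begin{enumerate}
\item[(a)] The sets $P_1\setminus P_2$, $P_2\setminus P_3$, $P_3\setminus P_4$ have $2$, $4$, $6$ points, and $\#P_4$ is even and at least $8$.
\item[(b)] The function $f_i$ is unramified over $P_i$.
\item[(c)] Each of the sets $S_i=f_i^{-1}(P_i)$ has a point which lies in none of the other three.
\end{enumerate}
We put $S=\bigcup S_i$, and call $\{i;\ s\in S_i\}$ the \emph{pattern} of $s\in S$. Two configurations are \emph{isomorphic} if they differ by one M\"obius transformation of the source and one of the target. They have the \emph{same type} if there are bijections $S\to S'$ and $P_1\to P_1'$ which respect the subsets $S_i$, $P_i$ and the maps $f_i:S_i\to P_i$.
\end{definition}

\begin{notation}\label{curves}
(1) Let $B_i\to\BP^1$ be the double cover branched at $P_i$. Let $C_i\to\BP^1$ be its pull-back by $f_i$, which is branched at $S_i$, and let $\varphi_i:C_i\to B_i$ be the natural map.

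(2) Let $B$ and $C$ be the normalized fiber products over $\BP^1$ of the $B_i$ and of the $C_i$. The group $\Gamma=\{\pm1\}^4$ acts on both. Its coordinate characters are denoted by $\chi_1,\dots,\chi_4$. The stabilizer of a point of $B$ over $P_i\setminus P_{i+1}$, where $P_5=\emptyset$, is generated by the element $\gamma_i$ with $\chi_j(\gamma_i)=-1$ exactly for $j\le i$. The $\gamma_i$ generate $\Gamma$, so $B$ is connected. By (c), $C$ is connected. Since $\#S>\#P_1$, we have $g(C)>g(B)\ge2$.

(3) Let $\pi_i:C\times B\to B_i\times B_i$ be the product of $C\to C_i\to B_i$ and $B\to B_i$, and let $G_i$ be the pull-back of the diagonal. The \emph{mixed part} of a class in $H^2(C\times B,\BQ)$ is its component in $H^1(C)\otimes H^1(B)$. We denote by $\theta_\kappa$ the mixed part of $\sum[G_i]$. The $\chi_i$-eigenspaces of $H^1(B)$ and $H^1(C)$ are $H^1(B_i)$ and $H^1(C_i)$. As a correspondence, $\theta_\kappa$ maps the former to the latter by $8\varphi_i^*$.
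\end{notation}

\begin{definition}\label{carry}
A minimal surface of general type $X$ \emph{carries} $\kappa$ if there are a connected \'etale $\Gamma$-cover $\tX\to X$ and a surjective holomorphic map $\psi:\tX\to C\times B$, equivariant for the diagonal action, such that
\begin{enumerate}
\item[(a)] $\psi$ induces an isomorphism of fundamental groups;
\item[(b)] $c_1(K_{\tX})=\psi^*\xi$ for a class $\xi\in H^2(C\times B,\BQ)$ with mixed part $-2\theta_\kappa$.
\end{enumerate}
Since $\psi$ is surjective, $\psi^*$ is injective on rational cohomology, and $\xi$ is unique.
\end{definition}

We first construct the surfaces.

\begin{setup}\label{surf}
Write $B_i$ as $y^2=h_i(x_0,x_1)$, with $h_i$ a binary form of degree $2k$, where $k=k_i$. Let $\CO(1)$ be its hyperelliptic line bundle and $D\subset B_i\times B_i$ the diagonal. The six sections
\[
(x_0x_1'-x_1x_0')\,x_a^{k-1}(x_b')^{k-1},\qquad y(x_a')^k-y'x_a^k\qquad(a,b\in\{0,1\})
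\]
generate $\CO(k,k)(-D)$. Their squares define a morphism $B_i\times B_i\to\BP^5$ which is invariant under $(y,y')\mapsto(-y,-y')$. Let $\nu_i$ be its composition with $\pi_i$. Let
\[
\nu:C\times B\longrightarrow\BP^{N_0},\qquad N_0=4\cdot6^4-1,
\]
be the Segre product of $\nu_1,\dots,\nu_4$ and the two maps to $C/\Gamma=\BP^1$ and $B/\Gamma=\BP^1$. This morphism is finite and $\Gamma$-invariant. The line bundle $L=\nu^*\CO(1)$ is ample, and its class has mixed part $-2\theta_\kappa$.

Only finitely many points of $C\times B$ have a nontrivial stabilizer. Call a quadratic form $q$ on $\BP^{N_0}$ \emph{good} if the divisor $R$ of $\nu^*q$ is smooth and misses these points. A general $q$ is good by Bertini's theorem. For good $q$ we put
\[
\tX=\{(p,[\zeta:w])\in(C\times B)\times\BP^{N_0+1};\ \nu(p)=[\zeta],\ w^2=q(\zeta)\}.
\]
We let $\gamma\in\Gamma$ act by $(p,[\zeta:w])\mapsto(\gamma p,[\zeta:\chi_1(\gamma)w])$, and set $X(\kappa,q)=\tX/\Gamma$.
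\end{setup}

\begin{proof}[Proof of Theorem \ref{key}(1)]
The projection $\psi:\tX\to C\times B$ is a double cover branched along $R\in|2L|$. So $\tX$ is smooth and connected, and $K_{\tX}=\psi^*(K_{C\times B}+L)$ is ample. This gives condition (b).

If $\gamma\ne1$ fixes $p\in C\times B$, then $\gamma$ is one of the $\gamma_i$, so $\chi_1(\gamma)=-1$. Moreover $w\ne0$ over $p$. Hence $\Gamma$ acts freely on $\tX$.

Condition (a) is a result of Cornalba \cite{Co}, and we recall the reason. The complement of $R$ is affine, so $C\times B$ arises from a tubular neighborhood of $R$ by attaching handles of index at least $2$. The surface $\tX$ arises from the preimage of this neighborhood by attaching two lifts of each handle. Thus the two fundamental groups are the same quotient of $\pi_1(R)$.

Finally, $H^1(X(\kappa,q),\BQ)=H^1(C\times B,\BQ)^\Gamma=0$.
\end{proof}

The other two parts depend on two lemmas. By a \emph{surface group} we mean the fundamental group of a smooth projective curve of genus at least $2$.

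\begin{lemma}\label{fib}
(1) Two holomorphic maps from a smooth projective surface to curves of genus at least $2$, which are surjective on fundamental groups with the same kernel, differ by a unique isomorphism of the curves.

(2) Let $\mathcal Y\to\Delta$ be a proper holomorphic submersion whose fibers $Y_t$ are connected projective surfaces. Let $\rho$ be a surjection of $\pi_1(\mathcal Y)$ onto a surface group, with finitely generated kernel. Then $\rho$ is induced by a holomorphic map $\mathcal Y\to\mathcal C$ onto a smooth family of curves over $\Delta$. Automorphisms of $\mathcal Y/\Delta$ which preserve $\ker\rho$ descend to $\mathcal C$.
\end{lemma}

\begin{lemma}\label{torelli}
Let $P(t)$ and $S(t)$, $t\in\Delta$, be sets of $2k\ge6$ and of $2kd$ distinct points of $\BP^1$, moving holomorphically. Let $B_t$ and $C_t$ be the double covers branched at them. Suppose that $S(0)=f^{-1}(P(0))$ for a rational function $f$ of degree $d$, with a lift $\varphi:C_0\to B_0$. Suppose that the parallel transport
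\[
T_t:H^1(B_t,\BQ)\longrightarrow H^1(C_t,\BQ)
\]
of $\varphi^*$ is a morphism of Hodge structures for every $t$. Then $f$ extends to a holomorphic family $f_t$, $t\in\Delta$, of rational functions of degree $d$ with $S(t)=f_t^{-1}(P(t))$, and $T_t$ is induced by a lift of $f_t$.
\end{lemma}

We finish the theorem first and return to the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{key}(2)]
Let $X$ carry $\kappa$ and $\kappa'$. Objects belonging to $\kappa'$ get a prime.

(1) The group $\Pi=\pi_1(X)$ has the normal subgroup $\Lambda=\pi_C\times\pi_B$ with quotient $\Gamma$, where $\pi_C=\pi_1(C)$ and $\pi_B=\pi_1(B)$. Both factors are normal in $\Pi$.

We claim that the centralizer in $\Pi$ of a subgroup of finite index in $\pi_C$ is $\pi_B$. Roots in a surface group are unique, so an element of this centralizer centralizes all of $\pi_C$. It lies in $\Lambda$ because $\Gamma$ acts faithfully on $H_1(C)$, and then in $\pi_B$ because $\pi_C$ has trivial center. The same holds with $B$ and $C$ exchanged.

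(2) The groups $\pi_{C'}\cap\Lambda$ and $\pi_{B'}\cap\Lambda$ are nontrivial commuting normal subgroups of $\Lambda$, and their product has finite index. Two nontrivial normal subgroups of a surface group never commute. Hence one of the two groups is a subgroup of finite index in $\pi_C$, and the other in $\pi_B$. Taking centralizers, we get $\{\pi_C,\pi_B\}=\{\pi_{C'},\pi_{B'}\}$. Comparing genera gives $\pi_C=\pi_{C'}$ and $\pi_B=\pi_{B'}$.

(3) We may therefore identify $\tX$ with $\tX'$, and by Lemma \ref{fib}(1) also $C$, $B$, $\psi$ with $C'$, $B'$, $\psi'$. The two actions of $\Gamma$ differ by an automorphism of $\Gamma$. By Definition \ref{conf}(a), the $\gamma_i$ are told apart by their numbers of fixed points on $B$. So this automorphism is the identity, and $P_i=P_i'$.

The uniqueness of $\xi$ now gives $\theta_\kappa=\theta_{\kappa'}$, and thus $\varphi_i^*=(\varphi_i')^*$. The coordinate of $\BP^1$ is a quotient of two holomorphic forms on $B_i$, so $f_i=f_i'$.
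\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(3)]
The cover $\tX_0\to X_0$ extends to an \'etale $\Gamma$-cover of $\mathcal X$. Applying Lemma \ref{fib} to the two projections of its fundamental group, we obtain smooth families of curves $C_t$, $B_t$ with $\Gamma$-actions, and a holomorphic family of equivariant maps $\psi_t:\tX_t\to C_t\times B_t$ extending $\psi_0$. These maps have constant degree and induce isomorphisms of fundamental groups.

The quotients of the two families by $\Gamma$ are $\BP^1$-bundles over $\Delta$, hence trivial. The fixed locus of each $\gamma\ne1$ is \'etale over $\Delta$, and different $\gamma$ have disjoint fixed loci, since stabilizers on a smooth curve are cyclic. So the points of $S$ and of $P_1$ move holomorphically without collisions and keep their stabilizers. This defines $S_i(t)$ and $P_i(t)$.

Let $\xi_t$ be the parallel transport of $\xi$. Then $\psi_t^*\xi_t=c_1(K_{\tX_t})$. Since $\psi_t^*$ is an injective morphism of Hodge structures, $\xi_t$ has type $(1,1)$, and so has its mixed part. By Notation \ref{curves}(3), the parallel transport of each $\varphi_i^*$ is a morphism of Hodge structures.

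Lemma \ref{torelli} now gives functions $f_{i,t}$ with $S_i(t)=f_{i,t}^{-1}(P_i(t))$. By continuity the maps $S_i(t)\to P_i(t)$ do not change, so we have configurations $\kappa_t$ of constant type. The lifts of the $f_{i,t}$ identify $C_t$, $B_t$ with the curves of $\kappa_t$, and the mixed part of $\xi_t$ with $-2\theta_{\kappa_t}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fib}]
(1) By the Abel--Jacobi embedding, both curves are identified with the image of the surface in one and the same quotient of its Albanese variety.

(2) We use the following theorem \cite[Section 4]{C03}: a surjection from the fundamental group of a compact K\"ahler manifold onto a surface group, with finitely generated kernel, is induced by a holomorphic map with connected fibers onto a curve. It gives a map $Y_t\to C_t$ for each $t$. We must fit these maps into a family, and by (1) we may work locally on $\Delta$.

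The subspace of $H^1(Y_t,\BQ)$ defined by $\rho$ is a Hodge substructure for every $t$. So the relative Albanese map gives a holomorphic map from $\mathcal Y$ to a family of tori, whose restriction to $Y_t$ is $Y_t\to C_t\subset J(C_t)$. Let $\mathcal C$ be the normalization of the image, which is a surface.

The fiber $\mathcal C_t$ is irreducible, being the image of $Y_t$. At a general point of $Y_t$, a two-dimensional slice of $\mathcal Y$ maps isomorphically onto a branch of the image and submersively onto $\Delta$. Hence $\mathcal C_t$ is generically reduced. As a Cartier divisor on a normal surface, it is reduced. The finite map $\mathcal C_t\to C_t$ is bijective because $Y_t\to C_t$ has connected fibers, so it is an isomorphism. Thus $\mathcal C\to\Delta$ is smooth. By (1), an automorphism preserving $\ker\rho$ permutes the connected fibers of $\mathcal Y\to\mathcal C$, and so it descends.
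\end{proof}

The first step of the next proof is a semiregularity computation in the sense of Bloch \cite{Bl}, which can here be done by hand.

\begin{proof}[Proof of Lemma \ref{torelli}]
(1) We first treat small $t$. Choose coordinates $s$ and $x$ with $\infty\notin S(0)$ and $\infty\notin P(0)$. Write $f=A/Q$ in lowest terms, $S(t)=\{s_j(t)\}$, and $H(s)=\prod_j(s-s_j(0))$. Let $p_j(t)$ be the point of $P(t)$ with $p_j(0)=f(s_j(0))$. Counting points shows that $f$ is unramified over $P(0)$, so $W=A'Q-AQ'$ has no zero in $S(0)$.

The first order variations of $f$ are the functions $G/Q^2$ with $\deg G\le2d$. By the implicit function theorem, there is a holomorphic family $\tilde f_t$ with $\tilde f_0=f$ and
\[
\tilde f_t(s_j(t))=p_j(t)\qquad(1\le j\le2d+1).
\]
For every $j$, let $\tilde s_j(t)$ be the solution of $\tilde f_t(s)=p_j(t)$ near $s_j(0)$. We claim that $\tilde s_j=s_j$ for all $j$. If not, then
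\[
s_j(t)-\tilde s_j(t)=\lambda_jt^m+O(t^{m+1})
\]
for some $m\ge1$ and a vector $\lambda\ne0$, with $\lambda_j=0$ for $j\le2d+1$.

Identify the cohomology groups of all double covers whose branch set $\sigma$ is near $S(0)$, and let $F(\sigma)$ be the subspace of holomorphic forms. The space $T_tH^{1,0}(B_t)$ lies in $F(s(t))$ by assumption. It also lies in $F(\tilde s(t))$, because $\tilde f_t$ lifts to a map of curves. Writing $F(\sigma)$ as a graph over $H^{1,0}(C_0)$ and comparing the terms of order $m$, we see that the derivative of $F$ in the direction $\lambda$ annihilates $\varphi^*H^{1,0}(B_0)$.

The holomorphic forms on $C_0$ are $a(s)\,ds/\sqrt H$ with $\deg a\le kd-2$. The derivative of such a form with respect to $s_j$ is $a\,ds/(2(s-s_j)\sqrt H)$. Its cup product with $b\,ds/\sqrt H$ is given by a residue at $s_j$, and is a fixed nonzero multiple of $a(s_j)b(s_j)/H'(s_j)$. The forms in $\varphi^*H^{1,0}(B_0)$ include those with $a=WA^{k-2}$ and $a=WQ^{k-2}$. Two coprime binary forms of degree $(k-2)d$ generate all forms of degree at least $2(k-2)d-1$. Consequently, with $s_j=s_j(0)$,
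\[
\sum\nolimits_j\lambda_j\,\frac{W(s_j)}{H'(s_j)}\,G(s_j)=0
\qquad\text{whenever }\deg G\le2kd-2d-2 .
\]
At most $2kd-2d-1$ of the $\lambda_j$ are nonzero, so interpolation gives $\lambda=0$. This contradiction proves the claim, and with it the lemma for small $t$.

(2) We now pass to the whole disc. Write $B_t$ as $y^2=h_t(x)$, with $h_t$ holomorphic in $t$, and put
\[
\eta_j=T_t(x^j\,dx/y)\qquad(0\le j\le k-2).
\]
These are holomorphic forms on $C_t$ which depend holomorphically on $t$. They are linearly independent for every $t$, since $T_t$ is injective. So $f_t=\eta_1/\eta_0$ is a nonconstant rational function of $s$. By (1), the identities
\[
\eta_j=f_t^{\,j}\eta_0,\qquad (df_t)^2=h_t(f_t)\,\eta_0^2
\]
hold for small $t$, and hence they hold for all $t$. Thus $\varphi_t=(f_t,\,df_t/\eta_0)$ is a map $C_t\to B_t$ which commutes with the involutions. It induces $T_t$ on holomorphic forms, and therefore on $H^1$.

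Since $T_t$ multiplies the intersection form by $d$, we have $\deg f_t=\deg\varphi_t=d$. As the degree is constant, $f_t$ is a holomorphic family of maps. Finally, $C_t$ is birational to the pull-back of $B_t$ by $f_t$, so $S(t)\subset f_t^{-1}(P(t))$. Equality follows by counting.
\end{proof}

\section{Proof of Theorems \ref{mt} and \ref{chain}}\label{proofsec}

Let $\Phi$ be a conjunction of distinct clauses in $n$ Boolean variables, each clause having at most three literals, in distinct variables. The \emph{solution graph} of $\Phi$ has the satisfying assignments as vertices. Two of them are adjacent if they differ in one variable. We need the following result from \cite[Section 3]{GKMP}.

\begin{proposition}\label{sat}
(1) Given $\Phi$ and two satisfying assignments, it is $\PSPACE$-complete to decide whether they lie in the same component of the solution graph.

(2) For every even $n$ there is a $\Phi$ whose solution graph has two vertices at finite distance at least $2^{n/2}$.
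\end{proposition}

We represent the truth values by the numbers $2$ and $3$. A clause then becomes a polynomial $F(u)=\prod(u_i-\epsilon_i)$ with at most three factors and $\epsilon_i\in\{2,3\}$. Let $V\subset\BC^n$ be the common zero set of these polynomials. Its points in $\{2,3\}^n$ are the satisfying assignments.

\begin{setup}\label{marks}
Let $u\in V$. We introduce a number of \emph{free parameters}, and a list of \emph{marked values} which are polynomials in $u$ and these parameters.

(1) Take free parameters $g_1,\dots,g_n$ and $z$, and put $g_{n+i}=u_i-g_i$. Mark $0$, $1$, $z$ and all monomials of degree $1$, $2$ or $3$ in $g_1,\dots,g_{2n}$.

(2) For each clause, substitute $u_i=g_i+g_{n+i}$ and expand $F=\sum_{l=1}^r\pm m_l$. Here the $m_l$ are monomials of degree at most $3$, repetitions are allowed, and $r\le125$. Take new free parameters $c_0,e_1,\dots,e_r$. Starting from $c_0$, add successively
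\[
e_1,\ \pm m_1,\ e_2,\ \pm m_2,\ \dots,\ e_r,\ \pm m_r,\ -e_1,\ \dots,\ -e_r .
\]
The partial sums $c_1,\dots,c_{3r}$ end with $c_{3r}=c_0$, since $F(u)=0$. Mark $e_1,\dots,e_r$ and $c_0,\dots,c_{3r-1}$. Each step of this cycle is a relation $a+b=c$, in which $a,c$ are two consecutive partial sums in some order, and $b$ is an $e_l$ or an $m_l$.

(3) Let $P_4$ consist of $\infty$ and the values marked so far, with one more free parameter marked if this is needed to make their number even. Mark twelve further free parameters, and use them to form $P_3,P_2,P_1$ as in Definition \ref{conf}(a).

(4) Make a list of points $(x_j,y_j)\in\BC^2$, $1\le j\le M$, as follows.
\begin{itemize}
\item Take $(0,1)$ and $(1,1)$.
\item For each monomial $m$ of degree $2$ or $3$, choose a factorization $m=g_lm'$ and take $(g_l,m')$.
\item For each relation $a+b=c$ in (2), take $(a/c,c)$.
\item For $1\le l\le2n$, take the point $(g_l,z)$ exactly $l$ times.
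\end{itemize}
The numbers $(1-g_l)m'$, $a/c$, $g_lz$ and $(1-g_l)z$ attached to these points are called \emph{auxiliary values}.

(5) Let $U_1,U_2$ be the polynomials of degree less than $M$ with $U_1(j)=x_j$ and $U_2(j)=y_j$. Let $\Omega(s)=\prod_{j=1}^M(s-j)$. Take four polynomials $R_1,\dots,R_4$ of degree at most $1$, and put
\[
A_i=U_i+\Omega R_i,\qquad Q_i=1+\Omega R_{i+2}\qquad(i=1,2).
\]
We regard these as binary forms of degree $M+1$, and define
\[
f_1=A_1/Q_1,\quad f_2=A_2/Q_2,\quad f_3=f_1f_2,\quad f_4=(1-f_1)f_2 .
\]
\end{setup}

\begin{definition}\label{adm}
A choice of $u$, of the free parameters and of $R_1,\dots,R_4$ is \emph{admissible} if it satisfies the following two conditions.

(A1) The marked values are pairwise distinct, and no auxiliary value equals a marked value.

(A2) Each of the forms
\begin{gather*}
Q_1,\quad Q_2,\quad A_i-pQ_i\quad(i=1,2;\ p\in P_i\setminus\{\infty\}),\\
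A_1A_2-pQ_1Q_2\quad(p\in P_3\setminus\{0,\infty\}),\\
(Q_1-A_1)A_2-pQ_1Q_2\quad(p\in P_4\setminus\{0,\infty\})
\end{gather*}
has simple roots in $\BP^1$, and no two of them have a common root outside $\{1,\dots,M\}$.
\end{definition}

\begin{lemma}\label{exist}
Let $u\in V\cap\{2,3\}^n$. Then (A1) holds for general free parameters. Whenever (A1) holds, (A2) holds for general $R_1,\dots,R_4$.
\end{lemma}

\begin{proof}
(1) We compare the values as functions of the free parameters. Since $u_i\ne0$, the linear polynomials $g_1,\dots,g_{2n}$ are pairwise non-proportional, so their monomials are distinct. The partial sums of a clause are the only marked values which involve its parameter $c_0$. Two of them differ in the coefficient of some $e_l$, except for the pairs $c_{2l-1},c_{2l}$, which differ by $\pm m_l\ne0$. The remaining marked values are $0$, $1$ and distinct free parameters.

Since $u_i\ne1$, no $1-g_l$ is proportional to one of $g_1,\dots,g_{2n}$. So $(1-g_l)m'$ is not marked. The quotient $a/c=1-b/c$ is not a polynomial. The only marked value which involves $z$ is $z$. This proves the first assertion.

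(2) The forms in (A2) are the pull-backs under $(f_1,f_2)$ of the distinct smooth irreducible curves
\[
x=p,\qquad y=p,\qquad xy=p,\qquad(1-x)y=p
\]
in $\BP^1\times\BP^1$, where $p\ne0,\infty$ in the last two cases.

At a point $s\in\BP^1\setminus\{1,\dots,M\}$, the eight coefficients of the $R_i$ prescribe the $1$-jets of $A_1,Q_1,A_2,Q_2$ freely. If (A2) fails at $s$, then some $A_i$ and $Q_i$ both vanish there, or $(f_1,f_2)$ passes through one of the finitely many intersection points of the curves, or it meets one of them non-transversally. Each of these conditions has codimension $2$. As $s$ varies, they fill at most a hypersurface. At $s=j$ we have $Q_i(j)=1$, and the derivative of $(f_1,f_2)$ can be prescribed freely. So it is in general transversal to the curves through $(x_j,y_j)$.
\end{proof}

Consider an admissible choice. The zeros and poles of $f_3$ and $f_4$ are simple by (A2), because $A_2$, $Q_1$, $Q_2$ have no roots among $1,\dots,M$. Hence every $f_i$ is unramified over $P_i$. The points of $S$ whose pattern has more than one element are listed below, where $*$ stands for a value of $f_i$ outside $P_i$.
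\[
\begin{array}{l|l|l}
\text{position}&(f_1,f_2,f_3,f_4)&\text{pattern}\\ \hline
s\in\{1,\dots,M\}&(0,1,0,1),\ (1,1,1,0)&\{1,2,3,4\}\\
&(g_l,m',m,*)&\{1,2,3\}\\
&(*,c,a,b)&\{2,3,4\}\\
&(g_l,z,*,*)&\{1,2\}\\ \hline
s\notin\{1,\dots,M\}&(0,*,0,*)&\{1,3\}\\
&(1,*,*,0)&\{1,4\}\\
&(\infty,*,\infty,\infty)&\{1,3,4\}\\
&(*,0,0,0),\ (*,\infty,\infty,\infty)&\{2,3,4\}
\end{array}
\]
Every form in (A2) has more than $M$ roots. So all rows of the table occur, and so does each pattern $\{i\}$. We have thus obtained a configuration. Its type $\tau$ depends only on $\Phi$, because the table tells which of $1,\dots,M$ are roots of each form, and hence how many other roots it has. The surfaces $X(\kappa,q)$ obtained from admissible choices with a given $u$ will be called the \emph{surfaces over $u$}.

\begin{lemma}\label{read}
To every configuration $\kappa$ of type $\tau$ one can attach a point $u(\kappa)\in V$ which depends only on the isomorphism class of $\kappa$ and varies holomorphically with $\kappa$. For an admissible choice it is the given point $u$.
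\end{lemma}

\begin{proof}
The function $f_1$ takes a single value on the points of each of the patterns $\{1,3\}$, $\{1,4\}$, $\{1,3,4\}$. Normalize the target coordinate so that these values are $0,1,\infty$. Let $g_l$ be the value which $f_1$ takes at exactly $l$ points of pattern $\{1,2\}$, and put $u_i(\kappa)=g_i+g_{n+i}$. We only have to prove that $u(\kappa)\in V$.

The type determines the zeros and poles of each $f_i$, and the zeros of $1-f_1$, and all of them are simple. So $f_3$ and $f_1f_2$ have the same divisor, as do $f_4$ and $(1-f_1)f_2$. The first row of the table fixes the two constants. We obtain
\[
f_3=f_1f_2,\qquad f_3+f_4=f_2 .
\]
Label the points of $P_1$ by means of the bijection in Definition \ref{conf}. By the second row, the point labelled by a monomial is the value of that monomial at $g_1,\dots,g_{2n}$. By the third row, all relations $a+b=c$ hold. Summing around the cycle of a clause gives $F(u(\kappa))=0$.
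\end{proof}

\begin{proposition}\label{equiv}
Let $\alpha,\beta$ be satisfying assignments, and let $X,X'$ be surfaces over them.

(1) If $\alpha$ and $\beta$ lie in the same component of the solution graph, then $X$ and $X'$ are deformation equivalent.

(2) If $X$ and $X'$ are joined by $\ell\ge1$ direct deformations, then $\alpha$ and $\beta$ have distance at most $n\ell$ in the solution graph.

(3) In any case, $X$ and $X'$ have isomorphic fundamental groups and equal Hodge numbers, and $K_X^2=O(n^9)$.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{exist} there are surfaces over every vertex, so we may assume that $\alpha$ and $\beta$ are equal or adjacent. Their affine span lies in $V$, since each $F$ has degree at most one in each variable. The choices with $u$ in this span form an affine space, and the admissible ones form a Zariski open subset $\mathcal U$. Indeed, (A1) is an open condition. Given (A1), the roots among $1,\dots,M$ of each form are known, so (A2) says that the discriminants of the forms, and the resultants of their remaining factors, are nonzero.

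Over $\mathcal U$ the branch points never collide. Hence the curves $C$, $B$ and the morphisms $\nu$ form holomorphic families. By properness, the pairs consisting of a point of $\mathcal U$ and a good $q$ are the complement of a proper closed analytic subset in the product of $\mathcal U$ with the space of quadratic forms. They form a connected manifold, over which the $X(\kappa,q)$ form a smooth proper family containing $X$ and $X'$.

(2) A \emph{face} is a subspace of $\BC^n$ obtained by setting some coordinates equal to $2$ or $3$. Along a holomorphic map $\Delta\to V$, one factor of each $F$ vanishes identically. So its image lies in a face contained in $V$.

Apply Theorem \ref{key}(3) and Lemma \ref{read} to the $\ell$ families in turn. We obtain $\ell$ holomorphic discs in $V$. The first passes through $\alpha$, and consecutive ones meet. By Theorem \ref{key}(2), the last passes through $\beta$. Hence there is such a chain of $\ell$ faces in $V$. Two faces which meet have a common point in $\{2,3\}^n$. Any two such points in one face of $V$ have distance at most $n$ in the solution graph.

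(3) The type $\tau$ determines the actions of $\Gamma$ on $C$ and $B$ up to homeomorphism. It therefore determines $\pi_1(X)$, which is the orbifold fundamental group of $(C\times B)/\Gamma$. It also determines the degrees of $G_i$ on the two factors, and the number $G_i^2=(2-2g(B_i))\deg\pi_i$. The mixed parts of the $[G_i]$ are mutually orthogonal. So $\tau$ determines $L^2$ and $K_{C\times B}\cdot L$, and hence $K_X^2$ and $\chi(\CO_X)$. These give the Hodge numbers, since the irregularity is zero.

Finally, $\#P_1$ and $M$ are $O(n^3)$. The degrees of $K_{C\times B}+L$ on the factors $B$ and $C$ are therefore $O(n^3)$ and $O(n^6)$. By the Hodge index theorem, $8K_X^2=(K_{C\times B}+L)^2$ is at most twice their product.
\end{proof}

Theorem \ref{mt}(2) follows from Propositions \ref{sat}(1) and \ref{equiv}, together with the fact that equations for a surface over $\alpha$ can be found in polynomial time. That fact is Proposition \ref{time} below, and Theorem \ref{mt}(1) is Proposition \ref{space}.

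For Theorem \ref{chain}, use Proposition \ref{sat}(2) with an even $n$ close to a small fixed multiple of $v^{1/9}$. Proposition \ref{equiv} gives deformation equivalent surfaces with $K^2\le v$ for which at least $2^{n/2}/n$ direct deformations are needed. This number exceeds $2^{v^{1/10}}$ for large $v$.

\section{Effective bounds on time and space}\label{bounds}

Two estimates remain to be proved. Both use first order formulas over $\BR$ with integer coefficients, in which a complex unknown counts as two real ones. Degrees are counted in unary. We rely on the following results.

\smallskip
(R1) Quantifier elimination \cite{Ren} takes polynomial time if the total number of variables is bounded. If only the number of quantifier alternations is bounded, it takes parallel time polynomial in $k$ and $\log D$, where $k$ is the number of variables and $D$ is the sum of the degrees of the polynomials in the formula.

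(R2) From a quantifier free description of a subset of $\BR^k$, descriptions of its connected components can be computed in parallel time polynomial in $k$ and $\log D$ \cite{HRS}.

\smallskip
In both parallel algorithms the total number of operations, and the number and degrees of the polynomials in the output, are at most $D^{k^{O(1)}}$. Polynomial parallel time can be simulated in polynomial space \cite{Bor}. So a bounded number of these algorithms can be composed in polynomial space.

In a space of bounded dimension, closures, tangent vectors, differentials and the property of being a complex submanifold are expressed by their usual $\varepsilon$--$\delta$ definitions. This takes a bounded number of additional variables.

\subsection{The bound on time}

\begin{lemma}\label{point}
Suppose that a formula with a bounded number of variables defines a dense subset of $\BR^l$. Then an integer point of this subset can be found in polynomial time.
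\end{lemma}

\begin{proof}
Eliminate the quantifiers by (R1), and let $G$ be the product of the nonzero polynomials in the result. The truth value is locally constant where $G\ne0$, so by density the formula holds at all such points. One of them lies in $\{0,\dots,\deg G\}^l$.
\end{proof}

\begin{proposition}\label{time}
Given $\Phi$ and a satisfying assignment $\alpha$, one can compute in polynomial time integral equations in $\BP^5$ for a surface over $\alpha$.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{exist}, condition (A1) asks for the non-vanishing of polynomially many explicit nonzero polynomials of bounded degree. We substitute integers for the free parameters one at a time, so that none of these polynomials becomes zero. Only polynomially many values are excluded at each step. Condition (A2) involves just the eight coefficients of the $R_i$ and one quantified point of $\BP^1$. It is met by means of Lemma \ref{point}. We now have a configuration over $\BQ$ of polynomial size.

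(2) Write $B_i$ as $y_i^2=h_i$. For a nonempty subset $I\subset\{1,\dots,4\}$, write $\prod_{i\in I}h_i=r_I^2h_I$ over $\BQ$, with $h_I$ squarefree of degree $2k_I$, and put $y_I=r_I^{-1}\prod_{i\in I}y_i$. Over each standard chart of $\BP^1$, the $y_I$ generate the coordinate ring of $B$. With $k=\max k_I$, the $34$ sections
\[
x_0^k,\quad x_0^{k-1}x_1,\quad x_0x_1^{k-1},\quad x_1^k,\quad y_Ix_0^{k-k_I},\quad y_Ix_1^{k-k_I}
\]
therefore embed $B$ in $\BP^{33}$. The same construction applies to $C$.

Thus $\tX$ lies in $\BP^{33}\times\BP^{33}\times\BP^{N_0+1}$, on which $\Gamma$ acts by sign changes that do not depend on the input. Fix once and for all an embedding of the quotient of this product by invariant monomials. It embeds $X(\kappa,q)$ in a projective space of fixed dimension, and a general linear projection embeds it in $\BP^5$.

The graph of each of these maps is the closure of a set given by explicit equations and inequations of polynomial size, in boundedly many variables. The form $q$ and the projection have boundedly many coefficients. So Lemma \ref{point} supplies first a good $q$, and then a projection which is an embedding.

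(3) The six coordinates are now explicit elements of the function field of $\tX$. Over $\BQ$, this field is obtained from $\BQ(s,x)$ by adjoining nine square roots. The estimate in the proof of Proposition \ref{equiv}(3) bounds the degree of the image by some $e=O(n^9)$. The image is the zero set of the forms of degree $e$ which vanish on it. We find these forms by expanding all monomials of degree $e$ in the six coordinates and solving a linear system over $\BQ$ of polynomial size.
\end{proof}

\subsection{The bound on space}

We shall describe all canonical models with given invariants as images of smooth surfaces in $\BP^5$. This requires a bound on degrees.

\begin{lemma}\label{degree}
A minimal surface of general type $Y$ with $K^2=v$ can be embedded in $\BP^5$ with degree $O(v^7)$.
\end{lemma}

\begin{proof}
Noether's inequality and formula, together with $\chi(\CO_Y)\ge1$, give $b_2(Y)=O(v)$. The $(-2)$-curves $E_j$ are thus the simple roots of a root system of rank $O(v)$. Let $Z$ be the sum of the positive roots. Then $Z\cdot E_j=-2$, and the sum of the coefficients of $Z$ is $O(v^3)$.

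Let $D$ be any other irreducible curve. The system $|5K|$ embeds the canonical model \cite{Bom}, so it has a member which contains $E_j$ but not $D$. Hence $E_j\cdot D\le5K\cdot D$. By Nakai's criterion, $A=mK-Z$ is ample for some $m=O(v^3)$. Then $K+4A$ is very ample by Reider's theorem \cite{Rei}, and we project generically.
\end{proof}

\begin{proposition}\label{space}
Deformation equivalence of two given minimal surfaces of general type $X,X'\subset\BP^5$ can be decided in polynomial space.
\end{proposition}

\begin{proof}
(1) Let $\mathcal H$ be the locus in the Hilbert scheme of $\BP^N$ of $15$-canonical models with given $K^2$ and $\chi$, where $N+1=\chi+105K^2$. Two minimal surfaces with these invariants are deformation equivalent if and only if their models lie in the same connected component of $\mathcal H$. This is the standard consequence of the invariance of plurigenera and of simultaneous resolution; see \cite{Gi} and \cite{C08}.

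On a canonical model, $5K$ is very ample and its positive multiples have no higher cohomology. By Castelnuovo's lemma \cite{Mu}, the $15$-canonical embedding is projectively normal and its ideal is $4$-regular. So the quartics in the ideal define the model as a scheme. They form a space of dimension
\[
R=\binom{N+4}{4}-\chi-1770K^2 ,
\]
and the pair $(N,R)$ determines $(K^2,\chi)$.

The resulting continuous injection of $\mathcal H$ into a Grassmannian is a homeomorphism onto its image. Indeed, suppose that the quartics of $Y_j\in\mathcal H$ converge to those of $Y\in\mathcal H$. Any limit of the $Y_j$ in the Hilbert scheme is then a subscheme of $Y$ with the same Hilbert polynomial, and so equals $Y$. Let $\mathcal Z$ be the set of all ordered bases of these spaces of quartics. It is a $\mathrm{GL}_R(\BC)$-bundle over $\mathcal H$, so its connected components are the deformation classes.

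(2) If the equations of $X$ have degree at most $\delta$, then $e=\deg X\le\delta^3$. A hyperplane section $H$ has $K_X\cdot H\le e^2$ by adjunction, so $K_X^2\le e^3$ by the Hodge index theorem. Thus the numbers $N,R$ of $X$ are polynomially bounded. By Lemma \ref{degree} we can choose a polynomially bounded $E$ such that $X$, $X'$, and a copy of every minimal surface with the invariants of $X$, are zero sets in $\BP^5$ of forms of degree $E$. Such a zero set $Y$ is specified by polynomially many coefficients. If it is a surface, its degree is at most $E^3$.

(3) We explain how to quantify over $H^0(Y,15K_Y)$ for a smooth connected surface $Y$ of this kind. Take linear forms $l_0,l_1,l_2$ and forms $G,G'$ of degrees $15E^3-45$ and $15E^3$, with $G'$ not identically zero on $Y$. They represent the rational $15$-canonical form
\[
\omega=\frac{G}{G'}\,\big(l_0\,dl_1\wedge dl_2-l_1\,dl_0\wedge dl_2+l_2\,dl_0\wedge dl_1\big)^{15}.
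\]
It is holomorphic if and only if its Fubini--Study norm is bounded on $Y\setminus\{G'=0\}$, which is a first order condition.

Every holomorphic $15$-canonical form has such a representation. To see this, map $Y$ finitely and birationally by $(l_0:l_1:l_2:l_3)$ onto a surface $\{F=0\}\subset\BP^3$ of degree $e'\le E^3$. The canonical sheaf of $Y$ is the conductor ideal twisted by $e'-4$. Hence we can take $G'=(\partial F/\partial l_3)^{15}$ and a form $G$ of degree $15(e'-4)$, and then multiply both by a power of $l_0$.

(4) For given $N$ and $R$, let $\Psi(Y,I)$ be the following statement about the coefficients of $Y$ and an $R$-tuple $I$ of quartics in $N+1$ variables.
\begin{itemize}
\item $Y$ is a nonempty complex submanifold of pure dimension $2$.
\item If a product of two forms of degree $E^3$ vanishes on $Y$, then so does one of the factors. This says that $Y$ is connected.
\item There is a basis $\omega_0,\dots,\omega_N$ of $H^0(Y,15K_Y)$ such that the map $(\omega_0:\dots:\omega_N)$ is defined and injective near some point, and $I$ is a basis of the quartic relations among the $\omega_j$.
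\end{itemize}
Linear and quartic relations are tested on the values of the forms at pairs of tangent vectors, these values being introduced as new variables. By (3), $\Psi$ is a formula of polynomial size with a bounded number of quantifier alternations.

The last condition forces $Y$ to be of general type, and then $I$ defines its $15$-canonical model. For the pair $(N,R)$ of $X$, it follows from (2) that
\[
\mathcal Z=\{I;\ \exists\,Y\ \Psi(Y,I)\}.
\]

(5) The algorithm first finds this pair $(N,R)$, by testing the sentence $\exists I\,\Psi(X,I)$ for polynomially many candidates. It then computes the components of $\mathcal Z$ by (R1) and (R2). Finally it tests by (R1) whether one of them meets both $\{I;\ \Psi(X,I)\}$ and $\{I;\ \Psi(X',I)\}$. By (1), this happens exactly when $X$ and $X'$ are deformation equivalent. All steps together take polynomial parallel time, and hence polynomial space.
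\end{proof}

\end{document}
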